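\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Non-amenability of $\cA(X)$]{Non-amenability of algebras of\\
approximable operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanco and Gr{\o}nb{\ae}k proved that the algebra of approximable
operators is not amenable on any space in a class that includes
the convexified Tsirelson spaces. We give a short, elementary
proof of their theorem. A trace estimate shows that averaging over
an approximate diagonal sends every finite-rank operator strongly
to zero, and the theorem is then deduced by convexity. The
argument also gives an explicit lower bound for the amenability
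constant.
\end{abstract}

\maketitle

\section{Introduction}

A Banach algebra $\cA$ is called \emph{amenable} when all bounded
derivations from $\cA$ into dual Banach $\cA$-bimodules are inner.
The notion is due to Johnson \cite{J1}, who showed that for group
algebras it agrees with amenability of the group.

Our subject is the algebra $\cA(X)$ of \emph{approximable
operators}, the norm limits of finite-rank operators on a Banach
space $X$. Johnson proved it amenable for $C[0,1]$ and for
$\ell_p$, $1<p<\infty$. Gr{\o}nb{\ae}k, Johnson and Willis
\cite{GJW} extended this to all the classical spaces, and found an
obstruction that applies to direct sums. Blanco and
Gr{\o}nb{\ae}k \cite[Theorem~5.6]{BG} then proved that $\cA(X)$ is
not amenable if $X$ has a 1-unconditional basis, short disjoint
sequences far out in $X$ span spaces that embed uniformly in
$\ell_p$, and the initial segments of the basis do not. This
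settled the case of Tsirelson's space. For later work on related
questions see \cite{Bl,DN}.

The proof in \cite{BG} is the only one known to us. It starts from
a quantitative form of the direct sum theorem
\cite[Theorem~6.8]{GJW}, obtained from a derivation into an
auxiliary bimodule and Cohen's factorization theorem. This is
applied to the algebras $\cA(\ell_p^n(X))$, which must first be
shown to be uniformly amenable. A passage to inductive limits
gives a dichotomy between two factorization properties, one for
the head of the basis and one for the tail, and each is then
excluded.

In this note all those steps are replaced by one observation. An
approximate diagonal averages a finite-rank operator into
operators that are asymptotically scalar and have bounded nuclear
norm. In infinite dimensions the scalars must therefore tend to
zero. So the head of the basis contributes nothing to the average
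of the identity, and the norm of $X$ is locally equivalent to an
average of norms computed in the tail. We obtain the theorem of
\cite{BG} in full, with an explicit constant. Beyond Johnson's
characterization of amenability by approximate diagonals, the
proof needs only Auerbach's lemma and elementary estimates.

Several ingredients are borrowed. Averaging an operator over a
diagonal is classical; Ozawa \cite{O}, for instance, averages
finite-rank operators in studying contractible algebras. Testing
an approximate diagonal against rank-one operators occurs in
\cite[Proposition~3.1]{BG}. The plan of comparing $X$ with
$\ell_p$-sums of its tails is that of \cite{BG}, where it is
adapted from \cite[Proposition~VI.b.3]{CS}. Lemma~\ref{disjoint}
is a known fact (cf.~\cite[Proposition~V.6]{CS}), which is also
used in \cite{BG} and whose proof we include.

Section~2 fixes notation. Section~3 contains the trace estimate
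and the inequality that follows from it. The theorem is proved in
Section~4, where it is also applied to Tsirelson's space.

\section{Preliminaries}

We write $x^*\otimes x$ for the operator $z\mapsto x^*(z)x$,
square brackets for closed linear spans, and $d$ for the
Banach--Mazur distance. A basis $(x_i)$ is 1-unconditional if
$\|\sum a_ix_i\|\le\|\sum b_ix_i\|$ whenever $|a_i|\le|b_i|$ for
all $i$. As in \cite{BG}, $\ell_\infty$ stands for $c_0$.

For $1\le p\le\infty$, a finite-dimensional space $E$ and a normed
space $Y$, put
\begin{align*}
c_p(E)&=\inf\{d(E,G): G\text{ is a subspace of }\ell_p\},\\
c_{p,n}(Y)&=\sup\{c_p(E): E\subseteq Y,\ \dim E\le n\}.
\end{align*}
Thus $c_p(E)$ is the infimum of those $c\ge1$ for which some
linear map $U:E\to\ell_p$ satisfies $\|x\|\le\|Ux\|\le c\|x\|$. It
does not increase on passing to a subspace, and
$c_p(E)\le d(E,E')\,c_p(E')$.

By Johnson's theorem \cite[Lemma~1.2 and Theorem~1.3]{J2}, $\cA$
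is amenable exactly when it has an \emph{approximate diagonal}.
This is a bounded net $(d_\alpha)$ in the projective tensor
product $\cA\widehat\otimes\cA$ with
\[
a\cdot d_\alpha-d_\alpha\cdot a\to0
\quad\text{and}\quad \pi(d_\alpha)a\to a\qquad(a\in\cA),
\]
where $\pi$ is the product map. If the net can be chosen with
bound $K$, then $\cA$ is \emph{$K$-amenable}.

Suppose that $\cA(X)$ is $K$-amenable. The unit ball of a
projective tensor product is the closed convex hull of the
elementary tensors in it. After a perturbation tending to zero we
may therefore assume that each $d_\alpha$ is a finite convex
combination
\[
d_\alpha=\sum\nolimits_j\lambda_j\,A_j\otimes B_j,
\qquad \|A_j\|\le K,\quad\|B_j\|\le1,
\]
with $A_j$ and $B_j$ of finite rank and $\lambda_j>0$. The
dependence of the terms on $\alpha$ is suppressed. For a bounded
operator $S$ on $X$, define
\[
\Phi_\alpha(S)=\sum\nolimits_j\lambda_j\,A_jSB_j .
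\]
Applying the bounded linear map $A\otimes B\mapsto ASB$ to
$W\cdot d_\alpha-d_\alpha\cdot W$ gives
\begin{equation}\label{comm}
\|W\Phi_\alpha(S)-\Phi_\alpha(S)W\|\to0\qquad(W\in\cA(X)).
\end{equation}
Also $\Phi_\alpha(I)=\pi(d_\alpha)\to I$ strongly, because every
vector lies in the range of a rank-one operator.

\section{Amenability and finite-rank perturbations}

Throughout this section $X$ is infinite-dimensional, $\cA(X)$ is
$K$-amenable, and $\Phi_\alpha$ is as above. We begin with the
trace estimate.

\begin{lem}\label{trace}
If $F$ is a finite-rank operator on $X$, then
$\Phi_\alpha(F)\to0$ strongly.
\end{lem}

\begin{proof}
Fix $z\in X$ and $z^*\in X^*$ with $z^*(z)=1$, and put
$t_\alpha=z^*(\Phi_\alpha(F)z)$. Taking $W=z^*\otimes x$ in
(\ref{comm}) and evaluating at $z$, we get
\begin{equation}\label{scalar}
\Phi_\alpha(F)x-t_\alpha x\to0\qquad(x\in X).
\end{equation}
It remains to see that $t_\alpha\to0$. Write
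$F=\sum_{i=1}^m u_i^*\otimes u_i$ and set
$C=K\sum_i\|u_i^*\|\|u_i\|$. Let $P=\sum_{k=1}^Ne_k^*\otimes e_k$
be a projection of rank $N$, with $e_k^*(e_l)=\delta_{kl}$.
Computing the trace of $P\Phi_\alpha(F)$ in two ways gives
\[
\sum\nolimits_{k} e_k^*\big(\Phi_\alpha(F)e_k\big)
=\sum\nolimits_{i,j}\lambda_j\,u_i^*(B_jPA_ju_i).
\]
The right side has modulus at most $C\|P\|$. By (\ref{scalar}),
the left side differs from $Nt_\alpha$ by a quantity tending to
zero. Hence
\[
\limsup\nolimits_\alpha|t_\alpha|\le C\|P\|/N.
\]
If $X$ has a basis, as it does in Theorem~\ref{main}, take the
basis projections for $P$ and let $N\to\infty$. For general $X$,
use instead that every $N$-dimensional subspace is the range of a
projection of norm at most $\sqrt N$ \cite{KS}.
\end{proof}

Consequently, a finite-rank perturbation of the identity is as
good as the identity for the purpose of averaging.

\begin{prop}\label{tail}
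Let $Q$ be a bounded operator on $X$ such that $I-Q$ has finite
rank. Then
\[
c_{p,n}(X)\le K\|Q\|\,c_{p,n}(QX)
\qquad(1\le p\le\infty,\ n\in\mathbb N).
\]
\end{prop}

\begin{proof}
Let $E\subseteq X$ have dimension at most $n$, let
$c>c_{p,n}(QX)$, and let $0<\varepsilon<1$. By Lemma~\ref{trace},
$\Phi_\alpha(Q)=\Phi_\alpha(I)-\Phi_\alpha(I-Q)$ tends to $I$
strongly, and so uniformly on the unit ball of $E$. Thus we can
fix $\alpha$ with
\[
(1-\varepsilon)\|x\|\le\|\Phi_\alpha(Q)x\|
\le K\sum\nolimits_j\lambda_j\|QB_jx\|\qquad(x\in E).
\]
Each $QB_jE$ is a subspace of $QX$ of dimension at most $n$.
Choose linear maps $U_j:QB_jE\to\ell_p$ with
$\|y\|\le\|U_jy\|\le c\|y\|$, and define
\[
Vx=\big(\lambda_j^{1/p}\,U_jQB_jx\big)_j
\in\Big(\bigoplus\nolimits_j\ell_p\Big)_p\cong\ell_p
\qquad(x\in E).
\]
A weighted $p$-mean lies between the weighted arithmetic mean and
the maximum. Therefore
\[
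\frac{1-\varepsilon}{K}\|x\|
\le\sum\nolimits_j\lambda_j\|U_jQB_jx\|
\le\|Vx\|\le\max_j\|U_jQB_jx\|\le c\|Q\|\|x\|.
\]
So $c_p(E)\le K\|Q\|c/(1-\varepsilon)$, and the result follows.
\end{proof}

\section{Spaces of Tsirelson type}

The hypothesis of the theorem concerns only spans of disjointly
supported vectors. The following standard lemma lets us pass from
these to arbitrary subspaces.

\begin{lem}\label{disjoint}
For $n\in\mathbb N$ and $0<\varepsilon<1$ there is $N\in\mathbb N$
with the following property. If $Y$ has a 1-unconditional basis
$(y_i)$ and $E\subseteq Y$ has dimension at most $n$, then there
is a linear map $S$ from $E$ into the span of at most $N$
disjointly supported vectors of $Y$ such that
$\|x-Sx\|\le\varepsilon\|x\|$ for all $x\in E$.
\end{lem}

\begin{proof}
Write $x=\sum_if_i(x)y_i$ for $x\in E$, where $f_i\in E^*$. An
Auerbach basis $(e_k)$ of $E$ consists of unit vectors and
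satisfies $\|f\|\le\sum_k|f(e_k)|$ for $f\in E^*$. By
unconditionality, $u=\sum_i\|f_i\|y_i$ converges and
$\|u\|\le\sum_k\|e_k\|\le n$.

By comparison of volumes, the unit ball of $E^*$ has an
$(\varepsilon/n)$-net $g_1,\dots,g_N$, with $N$ depending only on
$n$ and $\varepsilon$. Partition the indices into sets
$I_1,\dots,I_N$, some possibly empty, so that
\[
\big\|f_i-\|f_i\|g_r\big\|\le(\varepsilon/n)\|f_i\|
\qquad(i\in I_r).
\]
The vectors $v_r=\sum_{i\in I_r}\|f_i\|y_i$ are disjointly
supported. Put $Sx=\sum_rg_r(x)v_r$. The $i$-th coordinate of
$x-Sx$ has modulus at most $(\varepsilon/n)\|x\|\|f_i\|$, so
$\|x-Sx\|\le(\varepsilon/n)\|x\|\|u\|\le\varepsilon\|x\|$.
\end{proof}

We can now prove the main result. Its last assertion is
\cite[Theorem~5.6]{BG}.

\begin{thm}\label{main}
Let $(x_i)$ be a 1-unconditional basis of a Banach space $X$, and
let $\delta\ge1$ and $1\le p\le\infty$. Assume that
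\begin{itemize}
\item[(i)] to every $n$ there corresponds an $m$ such that
$c_p(F)\le\delta$ whenever $F$ is the span of $n$ disjointly
supported vectors in $[x_i]_{i=m}^\infty$.
\end{itemize}
If $\cA(X)$ is $K$-amenable, then $c_p(E)\le K\delta$ for every
finite-dimensional subspace $E$ of $X$. In particular, $\cA(X)$ is
not amenable if, in addition,
\begin{itemize}
\item[(ii)] $c_p([x_i]_{i=1}^n)\to\infty$ as $n\to\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $n$ and $0<\varepsilon<1$, and take $N$ from
Lemma~\ref{disjoint}. By (i), there is a tail
$Y=[x_i]_{i=m}^\infty$ in which every span $F$ of at most $N$
disjointly supported vectors has $c_p(F)\le\delta$.
Lemma~\ref{disjoint} then gives
$c_{p,n}(Y)\le\delta(1+\varepsilon)/(1-\varepsilon)$. The
coordinate projection $Q$ onto $Y$ has norm one, and $I-Q$ has
finite rank. So, by Proposition~\ref{tail},
\[
c_{p,n}(X)\le K\delta\,\frac{1+\varepsilon}{1-\varepsilon}.
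\]
Let $\varepsilon\to0$.
\end{proof}

For completeness we derive the application to Tsirelson's space
$T$. Its dual $T^{(1)}=T^*$ is the completion of the finitely
supported sequences in the norm determined by
\[
\|x\|=\max\Big\{\|x\|_\infty,\
\tfrac12\sup\sum\nolimits_{j=1}^k\|E_jx\|\Big\}.
\]
Here the supremum runs over all $k$ and all finite sets
$k\le E_1<\dots<E_k$, and $E_jx$ is the restriction of $x$ to
$E_j$ \cite{FJ}. For $1\le p<\infty$, the convexification
$T^{(p)}$ has norm $\|x\|_{(p)}=\|\,|x|^p\|^{1/p}$. The unit
vectors $(t_i)$ form a 1-unconditional basis of each $T^{(p)}$. To
check (i) and (ii) for these spaces we quote three classical
facts.

\begin{itemize}
\item[$a)$] There is a constant $C$ such that
$\sum_r\|y_r\|\le C\|\sum_ry_r\|$ for any $n$ disjointly supported
vectors $y_1,\dots,y_n$ in $[t_i]_{i=n}^\infty\subseteq T^{(1)}$
(\cite{CO}; see also \cite[Chapter~V]{CS}).

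\item[$b)$] Each $T^{(p)}$ is reflexive and has no subspace
isomorphic to any $\ell_r$, $1\le r<\infty$ \cite{FJ,CS}.

\item[$c)$] For $1\le p<\infty$, every infinite-dimensional closed
subspace of a space $L_p(\mu)$ contains an isomorphic copy of some
$\ell_r$, $1\le r<\infty$ \cite{A,KM}.
\end{itemize}

\begin{cor}[{\cite[Corollary~5.8 and Remark~5.9]{BG}}]
None of the algebras $\cA(T)$ and $\cA(T^{(p)})$, $1\le p<\infty$,
is amenable.
\end{cor}

\begin{proof}
Let $y_1,\dots,y_n$ be disjointly supported unit vectors in
$[t_i]_{i=n}^\infty\subseteq T^{(p)}$. Then
$\|\sum_r a_ry_r\|_{(p)}^p=\|\sum_r|a_r|^p|y_r|^p\|$. By $(a)$ and
the triangle inequality, this lies between $C^{-1}\sum_r|a_r|^p$
and $\sum_r|a_r|^p$. So (i) holds with $\delta=C^{1/p}$.

If (ii) failed, the non-decreasing sequence $c_p([t_i]_{i=1}^n)$
would be bounded. Then $T^{(p)}$ would embed in an ultrapower of
$\ell_p$, which is an $L_p(\mu)$-space, contrary to $(b)$ and
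$(c)$. (For complex scalars, apply this to the real span of the
basis, noting that a complex $L_p$-space embeds real-linearly in a
real one.) Theorem~\ref{main} now applies to $T^{(p)}$.

Finally, $T$ is reflexive, so taking adjoints identifies $\cA(T)$
with the opposite algebra of $\cA(T^{(1)})$. An algebra and its
opposite are amenable together, as one sees by flipping the
tensors in an approximate diagonal.
\end{proof}

\begin{rem}
The method also applies to spaces without a basis. Let $X$ be
infinite-dimensional with $\cA(X)$ $K$-amenable, and let $Y$ be a
closed subspace of finite codimension. Take a bounded projection
$R$ with kernel $Y$, and put $Q_\alpha=(I-R)(I-\pi(d_\alpha))$.
Then $Q_\alpha X\subseteq Y$ and $I-Q_\alpha$ has finite rank.
Since $R\pi(d_\alpha)\to R$ in norm, we have
$\limsup_\alpha\|Q_\alpha\|\le K+1$. Proposition~\ref{tail}
therefore gives
\[
c_{p,n}(X)\le K(K+1)\,c_{p,n}(Y).
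\]
In particular, suppose that $X$ is \emph{asymptotically
Hilbertian}: for some $\delta$ and every $n$ there is such a $Y$
with $c_{2,n}(Y)\le\delta$. Then amenability of $\cA(X)$ forces
$\sup_nc_{2,n}(X)<\infty$. So $X$ embeds in an ultrapower of
$\ell_2$ and is isomorphic to a Hilbert space.
\end{rem}

\end{document}
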